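# Reinforced ants do not always find shortest paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the ant process of Kious, Mailler and Schapira, successive random walkers go from a nest to a food source in a finite graph, and each reinforces a simple path in its trace. They conjectured that the loop-erased and uniform-geodesic versions of the process find the shortest paths on every graph. We disprove both statements. The loop-erased process can almost surely abandon a unique geodesic of length three in favour of arbitrarily long paths, and three is the smallest possible length. We also construct one graph whose unique geodesic is almost surely abandoned under *every* rule for choosing a simple path in the trace. Finally, on the $2\times3$ grid the loop-erased process abandons two of the three geodesics, at a rate that we determine.

## 1. Introduction

### The model and the conjecture

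Let $G=(V,E)$ be a finite connected simple graph with two distinct marked vertices, the nest $N$ and the food $F$. A *geodesic* is a shortest path from $N$ to $F$. Every edge starts with weight $W_e(0)=1$.

Let $\mathcal F_n$ be the history of the first $n$ ants. Given $\mathcal F_n$, ant $n+1$ performs the random walk with conductances $W(n)$, started at $N$ and stopped at $F$. Its *trace* is the set of edges it crosses. A *return rule* selects a simple $N$–$F$ path $\gamma_{n+1}$ in the trace, and
$$W_e(n+1)=W_e(n)+\mathbf 1\{e\in\gamma_{n+1}\}.$$
We allow the rule to depend on the graph, the history, the current trajectory and extra randomness. Kious, Mailler and Schapira [8] introduced the model with two rules.

* **Loop-erased.** The ant walks back from $F$, leaving each vertex by the edge through which it first entered it. This is the loop-erasure of the reversed trajectory. Forward loop-erasure gives the same law (see Section 2).
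* **Uniform-geodesic.** The ant chooses uniformly among the shortest $N$–$F$ paths in its trace.

**Conjecture** ([8, Conjecture 1.1]). *On every finite graph, $W_e(n)/n$ converges almost surely to a limit $\chi_e$ for every edge $e$, and:*

1. *for the loop-erased rule, $\chi_e\ne0$ almost surely if and only if $e$ lies on a geodesic;*
2. *for the uniform-geodesic rule, $\chi_e\neq0$ only if $e$ lies on a geodesic.*

*In particular, if the geodesic $\Gamma$ is unique, then $\chi_e=\mathbf 1\{e\in\Gamma\}$ for both rules.*

### Previous results

Kious, Mailler and Schapira [8] proved (1) for series-parallel graphs and (2) for the five-edge lozenge. Mailler and Varin [11] analysed a two-nest version on triangles of series-parallel graphs. Most recently, Armfield and Mailler [3, Theorem 1.1] proved that the forward loop-erased process finds the shortest paths on every simple graph with $d(N,F)=2$.

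The known negative results are consistent with the conjecture. Ants that reinforce their whole trace, rather than a path, need not find geodesics [9]. The uniform-geodesic process can lose one of several geodesics with positive probability [8]. To my knowledge, both parts of the conjecture have remained open.

### New results

For $L\ge4$ and $m\ge1$, define $G_{L,m}$ as follows. Take disjoint sets $A_1,\dots,A_{L-1}$ of $m$ vertices each. Join $N$ to all of $A_1$, all of $A_i$ to all of $A_{i+1}$, and all of $A_{L-1}$ to $F$. Then add a path $\Gamma$ of length $3$ from $N$ to $F$ through two new vertices. This path is the unique geodesic, and every other $N$–$F$ path has length at least $L$. The edges of $\Gamma$ always have a common weight $W_\Gamma(n)$.

**Theorem A.** *Let $L\geq 4$ and $m>81(L-2)^4$, so that*
$$\beta:=\frac{2}{3\,\bigl(1-(L-2)m^{-1/4}\bigr)}<1 .$$
*For the loop-erased process on $G_{L,m}$, almost surely there are random constants $0<c<C<\infty$ such that*
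$$c\,n^{2/3}\le W_\Gamma(n)\le C\,n^{\beta}\qquad(n\ge1).$$

Thus the proportion of ants that return by a path of length at least $L$ tends to one, although $d(N,F)=3$. The process does not approximate the distance within any constant factor, and the theorem of Armfield and Mailler does not extend to distance three.

**Theorem B.** *There is a finite simple graph with a unique geodesic $\Gamma$, and a constant $\delta>0$, such that for every return rule, almost surely*
$$W_e(n)=O(n^{1-\delta})\qquad\text{for all }e\in\Gamma .$$
*All vertices other than $N$ and $F$ have degree at most three.*

This disproves (2). It also shows that no other choice of simple return path can repair the conjecture, even one made with full knowledge of the graph.

The "if" direction of (1) fails already on six vertices. The $2\times 3$ grid with $N,F$ at opposite corners has edges
$$Na,\quad ab,\quad bF,\quad Nc,\quad cb,\quad ad,\quad dF .$$
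Every edge lies on one of the geodesics $NabF$, $NcbF$, $NadF$.

**Theorem C.** *For the loop-erased process on this grid, almost surely $W_e(n)/n\to1$ for $e\in\{Na,ab,bF\}$, and there is a random $\xi\in(0,\infty)$ such that*
$$W_{Nc}(n)=W_{cb}(n)\sim\frac{\xi\, n}{\sqrt{\log n}},\qquad W_{ad}(n)=W_{dF}(n)\sim\frac{2\,n}{\xi\sqrt{\log n}} .$$

### Method

Our setting resembles that of Aletti and Ghiglietti [2] on interacting urns. They write the whole system as one stochastic approximation and separate *leading* from *following* subsystems. They then read the behaviour of a follower from the mean replacement matrix.

Here the edges play the role of urns. The mean replacement matrix is diagonal but depends on the state, so the theorems of [2] do not apply directly, and we write the stochastic approximation in logarithmic coordinates. The geodesic resembles a follower. If it has length $h$, its diagonal entry is $R_n/h$, where $R_n$ is the effective resistance between $N$ and $F$. We build a subgraph that forces $\sum_{k<n}R_k\le h'\log n+O(1)$ for some $h'<h$. This is possible because paths that step backwards put extra weight on the middle of the graph and lower its resistance.

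The logarithmic martingales are standard for reinforced processes (see, e.g., [12]). Averaging logarithmic growth rates is the idea behind average Lyapunov functions [7], and logarithmic potentials also appear in the study of Physarum dynamics [4]. Electrical networks were applied to the ant process in [8], and spanning trees in [3]. The main additional ingredients here are a correlation inequality for spanning forests (Lemma 3.1) and a drift bound that holds for every return rule (Lemma 4.3).

## 2. Preliminaries

Throughout, $O(1)$ denotes a sequence that is almost surely bounded in $n$. The bound may be random and may depend on the graph.

### Logarithmic stochastic approximation

**Lemma 2.1.** *Let $(Y_n)$ be an adapted sequence of positive integers with increments in $\{0,1,2\}$. Then*
$$\log Y_n-\sum_{k<n}\frac{\mathbb E[Y_{k+1}-Y_k\mid\mathcal F_k]}{Y_k}$$
*converges almost surely to a finite limit.*

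*Proof.* Put $x_k=(Y_{k+1}-Y_k)/Y_k$. The sequence $Y$ leaves each integer at most once, so $\sum_kx_k^2\le4\sum_{j\geq1}j^{-2}$. Hence the martingale $\sum_{k<n}(x_k-\mathbb E[x_k\mid\mathcal F_k])$ is bounded in $L^2$ and converges. Since $0\le x_k-\log(1+x_k)\le x_k^2/2$, the difference $\log Y_n-\sum_{k<n}x_k$ also converges. ∎

Define the *rate* of an edge by
$$r_e(n)=\frac{\mathbb P(e\in\gamma_{n+1}\mid\mathcal F_n)}{W_e(n)}.$$
Since $W_e(n)\le n+1$, Lemma 2.1 gives
$$\sum_{k<n}r_e(k)=\log W_e(n)+O(1)\le\log n+O(1).\tag{2.1}$$

A *cable* is a path whose interior vertices have degree two in $G$ and differ from $N$ and $F$. A single edge is a cable. A simple $N$–$F$ path uses all edges of a cable or none, so these edges share one weight and one rate.

Let $R_n$ be the effective resistance between $N$ and $F$ for the conductances $W(n)$, and put
$$D_n=\sum_{k<n}R_k .$$

**Lemma 2.2.** *Let $\Gamma$ be a cable of length $h$ from $N$ to $F$. For every return rule,*
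$$\log W_\Gamma(n)=D_n/h+O(1).$$

*Proof.* The trace contains exactly one edge at $F$. So $\Gamma$ is reinforced if and only if the walk enters $F$ through $\Gamma$. The probability of this is the current through $\Gamma$ in the unit current flow from $N$ to $F$ [10, Chapter 2], which equals $R_nW_\Gamma(n)/h$. The rate of $\Gamma$ is therefore $R_n/h$, and (2.1) applies. ∎

### Spanning forests

Fix positive conductances $w$, with $w_{xy}=0$ for non-edges. Write $\pi_x=\sum_yw_{xy}$ and $p(x,y)=w_{xy}/\pi_x$. The weight of a subgraph is the product of its conductances. A *forest rooted at* $S\subset V$ is a spanning forest in which each tree contains exactly one vertex of $S$. Random trees and forests are always chosen with probability proportional to weight.

We use three classical results; see [10, Chapter 4].

* **Wilson's algorithm** [13]. The random forest rooted at $S$ can be generated as follows. Start from $S$ and take the vertices in any order. From each, run the walk until it hits the part already built, and add its forward loop-erasure.
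* **Aldous–Broder theorem** [1, 5]. The first-entrance edges of the walk from $N$, run until it has visited every vertex, form the random spanning tree.
* **Kirchhoff's formulas.** Let $Z_1$ be the total weight of spanning trees, and $Z_2$ that of forests rooted at $\{N,F\}$. The effective resistance is $R=Z_2/Z_1$. Also, $Z_2$ is the determinant of the Laplacian with the rows and columns of $N,F$ deleted.

By the first two results, both the forward and the backward loop-erasure of an ant's trajectory have the law of the $N$–$F$ path in the random spanning tree.

Write $\mathbf P,\mathbf E$ for probability and expectation for the random forest rooted at $\{N,F\}$. Set $\sigma_x=1$ if $x$ lies in the tree of $F$, and $\sigma_x=0$ otherwise. Put $v_x=\mathbf E\sigma_x$.

**Lemma 2.3.** *Under the loop-erased rule, the rate $r$ of a cable of length $\lambda$ with ends $x,y$ satisfies*
$$\lambda r=R\;\mathbf P(\sigma_x\ne\sigma_y).\tag{2.2}$$

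*Proof.* First take a single edge $e=xy$. Deleting $e$ is a bijection from spanning trees whose $N$–$F$ path contains $e$ to forests rooted at $\{N,F\}$ with $\sigma_x\ne\sigma_y$. So $e$ is reinforced with probability $w_e(Z_2/Z_1)\mathbf P(\sigma_x\neq\sigma_y)$.

For a general cable, sum this identity over its edges. A rooted forest omits at most one of them, so $\sigma$ changes at most once along the cable. ∎

## 3. Proof of Theorem A

### A correlation inequality

For $x\notin\{N,F\}$, define
$$\eta_x=\sigma_x-\sum_yp(x,y)\sigma_y,\qquad g_x=\sum_yp(x,y)\,\mathbf P(\sigma_x\ne\sigma_y)=\mathbf E|\eta_x| .$$

**Lemma 3.1.** *For any positive conductances and any distinct $x,z\notin\{N,F\}$,*
$$\mathbf E\eta_x=0,\qquad \mathbf E[\eta_x\sigma_x]=\frac{g_x}2,\qquad \mathbf E\eta_x^2\le\min\Bigl\{\frac{g_x}2,\frac14\Bigr\},\qquad \mathbf E[\eta_x\eta_z]\le0 .$$

*Proof.* Delete the first edge on the path from $x$ to its root. This leaves a forest $f$ rooted at $\{N,F,x\}$, whose trees have vertex sets $V_N,V_F,V_x$. Put $a=p(x,V_N)$ and $b=p(x,V_F)$.

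Given $f$, the deleted edge joins $x$ to $y\in V_N\cup V_F$ with probability $p(x,y)/(a+b)$. Moreover,
$$\sigma=\mathbf 1_{V_F}+\sigma_x\mathbf 1_{V_x},\qquad \eta_x=(a+b)\sigma_x-b.$$
So, given $f$, the pair $(\sigma_x,\eta_x)$ equals $(1,a)$ with probability $b/(a+b)$, and $(0,-b)$ otherwise. Hence
$$\mathbf E[\eta_x\mid f]=0,\qquad \mathbf E[\eta_x\sigma_x\mid f]=\tfrac12\mathbf E\bigl[|\eta_x|\bigm| f\bigr]=\frac{ab}{a+b},\qquad \mathbf E[\eta_x^2\mid f]=ab .$$
As $a+b\le1$, the first three claims follow.

For the last claim, put $H=\mathbf 1_{V_x}(z)-p(z,V_x)$. Then $\eta_z-\sigma_xH$ is a function of $f$, so
$$\mathbf E[\eta_x\eta_z]=\mathbf E\Bigl[\frac{ab}{a+b}H\Bigr].$$
A given $f$ of weight $w(f)$ occurs with probability $w(f)\pi_x(a+b)/Z_2$. Let $\widetilde{\mathbf P},\widetilde{\mathbf E}$ refer to the random forest rooted at $\{N,F,x\}$. It follows that $\mathbf E[\eta_x\eta_z]$ is a positive multiple of
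$$\widetilde{\mathbf E}[abH]=\sum_{y,y'}p(x,y)p(x,y')\;\widetilde{\mathbf E}\bigl[\mathbf 1\{y\in V_N,\ y'\in V_F\}\,H\bigr].$$

We show that each term is nonpositive. Run Wilson's algorithm from $y$ and $y'$ first. Condition on the two resulting paths, supposing that they lead to $N$ and $F$ respectively. Their vertex set $S$ contains $N$ and $F$ but not $x$. The conditional probability that a vertex $u$ lies in $V_x$ is
$$\varphi(u)=\Pr(\text{the walk from $u$ hits $x$ before $S$}).$$
So the conditional mean of $H$ is $\varphi(z)-\sum_up(z,u)\varphi(u)$. If $z\notin S$, this is zero by harmonicity. If $z\in S$, it is nonpositive because $\varphi(z)=0$. ∎

For a set $A$ of vertices, let $\sigma_A,\eta_A,g_A,v_A$ denote averages over $A$.

**Lemma 3.2.** *If $A,B\subset V\setminus\{N,F\}$ have $m$ elements each, then*
$$\frac1{m^2}\sum_{x\in A,\,y\in B}\mathbf P(\sigma_x\ne\sigma_y)\ \ge\ \frac{g_A+g_B}2+(v_A-v_B)^2-\frac1{\sqrt m}.$$

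*Proof.* Lemma 3.1 gives $\mathbf E\eta_A=0$ and $\mathbf E\eta_A^2\le1/(4m)$. Therefore
$$\mathbf E[\eta_A\sigma_A]=\mathbf E\bigl[\eta_A(\sigma_A-\tfrac12)\bigr]\le\frac1{4\sqrt m}.$$
Average the inequality $(\sigma_x-\sigma_A)^2\ge2\eta_x(\sigma_x-\sigma_A)-\eta_x^2$ over $x\in A$ and take expectations. This gives
$$\mathbf E[\sigma_A(1-\sigma_A)]\ \ge\ g_A-\frac1{2\sqrt m}-\frac{g_A}2=\frac{g_A}2-\frac1{2\sqrt m}.$$
The same bound holds for $B$. The left side in the lemma equals
$$\mathbf E[\sigma_A+\sigma_B-2\sigma_A\sigma_B]=\mathbf E[\sigma_A(1-\sigma_A)]+\mathbf E[\sigma_B(1-\sigma_B)]+\mathbf E(\sigma_A-\sigma_B)^2 .$$
The last term is at least $(v_A-v_B)^2$ by Jensen's inequality. ∎

### Bounding the resistance

Consider the loop-erased process on $G_{L,m}$. An argument $k$ indicates that a quantity is computed with the conductances $W(k)$.

For consecutive layers $A=A_i$ and $B=A_{i+1}$, define
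$$\Phi(n)=\frac1{m^2}\sum_{x\in A,\,y\in B}\log\frac{W_{xy}(n)}{\sqrt{\pi_x(n)\pi_y(n)}}\ \le\ 0 .$$
For $x\notin\{N,F\}$, the increments of $\pi_x(k)$ are $0$ or $2$. By (2.2),
$$\frac{\mathbb E[\pi_x(k+1)-\pi_x(k)\mid\mathcal F_k]}{\pi_x(k)}=R_k\,g_x(k).$$
Apply Lemma 2.1 to each $W_{xy}$, $\pi_x$ and $\pi_y$. Then (2.2) and Lemma 3.2 give
$$0\ge\Phi(n)\ge\sum_{k<n}R_k\Bigl((v_A(k)-v_B(k))^2-m^{-1/2}\Bigr)+O(1).$$
Using $|t|\le\frac12(m^{1/4}t^2+m^{-1/4})$, we deduce
$$\sum_{k<n}R_k\,|v_{A_i}(k)-v_{A_{i+1}}(k)|\le m^{-1/4}D_n+O(1),\qquad 1\le i\le L-2.\tag{3.1}$$

By (2.2), an edge $Nx$ has rate $R\,v_x$ and an edge $xF$ has rate $R\,(1-v_x)$. Averaging (2.1) over the edges from $N$ to $A_1$, and over those from $A_{L-1}$ to $F$, gives
$$\sum_{k<n}R_k\,v_{A_1}(k)\le\log n+O(1),\qquad \sum_{k<n}R_k\,(1-v_{A_{L-1}}(k))\le\log n+O(1).\tag{3.2}$$

At every time,
$$1\le v_{A_1}+\sum_{i=1}^{L-2}|v_{A_i}-v_{A_{i+1}}|+(1-v_{A_{L-1}}).$$
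Multiply by $R_k$, sum over $k<n$, and use (3.1) and (3.2):
$$D_n\le2\log n+(L-2)m^{-1/4}D_n+O(1).$$
Thus $D_n\le3\beta\log n+O(1)$. Lemma 2.2 with $h=3$ gives the upper bound in Theorem A.

For the lower bound, the edges at $N$ and the edges at $F$ are disjoint cutsets, each of total weight $k+m+1$ at time $k$. The Nash-Williams inequality [10, Chapter 2] gives $R_k\ge2/(k+m+1)$. Hence $D_n\ge2\log n+O(1)$, and Lemma 2.2 completes the proof. ∎

**Remark.** The same formulas show directly that the loop-erased process never abandons a geodesic of length less than three, in agreement with [3]. For a geodesic $NxF$ in any graph, $r_{Nx}+r_{xF}=R$. The cutset bound gives $\log(W_{Nx}W_{xF})\ge2\log n+O(1)$, so both weights have order $n$. For an edge $NF$, use $r_{NF}=R\ge1/\pi_N$.

## 4. Proof of Theorem B

### The graph

Fix
$$s=10^7,\qquad \ell=200s,\qquad K=10^{19},\qquad h=2s+\ell-1 .$$
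These constants are not optimised. The graph $J$ has terminals $N,F$, four *corners* $a_1,a_2,b_1,b_2$, and eight cables:

* four *legs* of length $s$, joining $N$ to each $a_i$ and each $b_j$ to $F$;
* four *sides* of length $\ell$, joining each $a_i$ to each $b_j$.

The sides form the only cycle of $J\setminus\{N,F\}$, which we call *the square*. There are eight simple $N$–$F$ paths in $J$. Four are *short*, of the form $Na_ib_jF$ and length $2s+\ell$. Four are *long*, of the form $Na_ib_ja_{i'}b_{j'}F$ and length $2s+3\ell$. Here $i'=3-i$ and $j'=3-j$.

Let $G$ consist of $K$ copies of $J$ and one $N$–$F$ cable $\Gamma$ of length $h$, sharing only the vertices $N$ and $F$. Then $\Gamma$ is the unique geodesic.

The return rule has a choice inside a copy only if the ant enters that copy more than once or covers its square. Taking $K$ large controls the first event, and taking $\ell/s$ large controls the second.

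Until the last step, fix one copy $J$ and one time. Let $S_i,T_j,U_{ij}$ be the weights of the cables $Na_i$, $b_jF$, $a_ib_j$. Each cable lies on exactly four of the eight paths, so the initial weights are $\frac14\sum_\gamma\mathbf 1_\gamma$. Under any return rule, the weights on $J$ therefore have the form
$$\sum_\gamma n_\gamma\mathbf 1_\gamma,\qquad n_\gamma>0,\qquad M:=\sum_\gamma n_\gamma=S_1+S_2=T_1+T_2.\tag{4.1}$$

### Two algebraic inequalities

Define
$$\begin{aligned}B&=U_{11}U_{22}(S_1T_2+S_2T_1)+U_{12}U_{21}(S_1T_1+S_2T_2),\\ Q&=U_{11}U_{22}(U_{12}+U_{21})+U_{12}U_{21}(U_{11}+U_{22}).\end{aligned}$$

**Lemma 4.1.** *For weights of the form (4.1),*
$$MQ\le8B\qquad\text{and}\qquad \pi_{a_1}\pi_{a_2}\pi_{b_1}\pi_{b_2}\le640B.$$

*Proof.* Both claims are invariant under exchanging $a_1$ with $a_2$, or $b_1$ with $b_2$. So assume $S_1,T_1\ge M/2$, and put $d=S_2+T_2$. Then $S_1T_2+S_2T_1\ge Md/2$ and $S_1T_1+S_2T_2\ge M^2/2$. Hence
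$$B\ge\frac M2\bigl(d\,U_{11}U_{22}+M\,U_{12}U_{21}\bigr).\tag{4.2}$$

Only the paths $Na_1b_1F$ and $Na_1b_2a_2b_1F$ avoid both legs $Na_2$ and $b_2F$. The other paths have total coefficient at most $d$. If $t$ is the coefficient of $Na_1b_2a_2b_1F$, it follows that
$$t\le U_{12},\,U_{21},\,U_{22}\le t+d.\tag{4.3}$$
Therefore
$$U_{22}(U_{12}+U_{21})\le2dU_{22}+2t(t+d)\le4dU_{22}+2U_{12}U_{21}.$$
Since every $U_{ij}\le M$, we get $Q\le4(dU_{11}U_{22}+MU_{12}U_{21})$. With (4.2), this proves the first claim.

For the second claim, note that a path through a corner uses two of its three cables. So $\pi_y\le2M$ at each corner $y$, and each of the three weights there is at most the sum of the other two.

Suppose $U_{11}<M/4$. Then $U_{12}\ge S_1-U_{11}>M/4$, and likewise $U_{21}>M/4$. By (4.2), $B\ge M^4/32$. The product of the four $\pi_y$ is at most $16M^4\le512B$.

Suppose instead $U_{11}\ge M/4$. Then (4.2) gives
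$$B\ge\frac{M^2}8(dU_{22}+U_{12}U_{21}).$$
Put $q=\min(U_{22},d)$. The inequalities at $a_2$ and $b_2$ give $\pi_{a_2}\le2(U_{21}+q)$ and $\pi_{b_2}\le2(U_{12}+q)$. By (4.3), each of $qU_{12}$ and $qU_{21}$ is at most $q(U_{22}+d)\le2dU_{22}$. Also $q^2\le dU_{22}$. So the product of the four $\pi_y$ is at most
$$16M^2(U_{12}U_{21}+5dU_{22})\le640B.\qquad∎$$

### The reduced network

Replace each cable of $J$ by a single edge, with conductance $S_i/s$, $T_j/s$ or $u_{ij}:=U_{ij}/\ell$. Let $\mathcal L$ be the Laplacian of this network with the rows and columns of $N,F$ deleted. It is a positive definite $4\times4$ matrix. Put $Z=\det\mathcal L$.

Consider the random forest of $J$ rooted at $\{N,F\}$. A cable of length $\lambda$ and weight $W$ contributes $W^\lambda$ if it is intact, and a total of $\lambda W^{\lambda-1}$ if one edge is missing. The ratio is $W/\lambda$. So the intact cables have the law of the random rooted forest of the reduced network.

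In the reduced network, exactly one forest has $\sigma_{a_i}=1$ and $\sigma_{b_j}=0$. It consists of the paths $Na_{i'}b_j$ and $a_ib_{j'}F$. Summing over $i$ and $j$ gives
$$\rho:=\sum_{i,j}\mathbf P(\sigma_{a_i}=1,\ \sigma_{b_j}=0)=\frac{B}{s^2\ell^2Z}.\tag{4.4}$$
Hadamard's inequality and Lemma 4.1 give $Z\le\prod_y\mathcal L_{yy}\le s^{-4}\prod_y\pi_y\le640Bs^{-4}$. Therefore
$$\frac\rho4\ge\frac1{2560\cdot200^2}>\varepsilon:=9\cdot10^{-9}.\tag{4.5}$$

### Excursions that cover the square

Give a walk $\omega=(x_0,\dots,x_t)$ the mass
$$\mu(\omega)=\frac{\prod_{i=1}^tW_{x_{i-1}x_i}}{\prod_{i=1}^{t-1}\pi_{x_i}},$$
which is invariant under reversal. An *excursion* is a walk in $J$ from $N$ to $F$ that visits neither in between.

The total mass of excursions is the effective conductance of $J$. After normalisation, $\mu$ is the law of the part of the walk on $J$ from its last visit to $N$ until it hits $F$. That part has the same forward loop-erasure $\mathrm{LE}$ as the whole walk. So Lemma 2.3, applied to $J$ alone, shows that a cable of length $\lambda$ and weight $W$ with ends $x,y$ satisfies
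$$\mu\{\text{excursions }\omega:\ \mathrm{LE}(\omega)\text{ uses the cable}\}=\frac W\lambda\,\mathbf P(\sigma_x\ne\sigma_y).\tag{4.6}$$

Let $\kappa$ be the mass of the excursions that cross every edge of the square.

**Lemma 4.2.** $\displaystyle\kappa\sum_{i,j}u_{ij}^{-1}\le\rho$.

*Proof.* Mark the four corners and the midpoints of the four sides. For two consecutive marked points, consider the longer arc of the square between them. There are eight such arcs. Each has one corner and one midpoint as ends, and three corners in its interior. A *crossing* of an arc is a walk from one end to the other whose intermediate vertices lie in the interior of the arc or in the interiors of the legs at those three corners.

*Every excursion counted by $\kappa$ contains a crossing.* Let $z$ be the last marked point to be discovered, at time $\tau$. The step into $z$ is along the square, since only the first marked point can be discovered through a leg. Let $y$ be the marked point next to $z$ on the side opposite to this step. Between its last visit to $y$ before $\tau$ and time $\tau$, the excursion stays in one component of $J\setminus\{y,z,N,F\}$. This is the component containing its position at time $\tau-1$, so this piece is a crossing.

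*The excursions containing a given crossing $\zeta$ have mass at most $\mu(\zeta)$.* Write such an excursion as $\omega_1\zeta\omega_2$. Its mass is $\mu(\zeta)$ times the random-walk probabilities of the reversal of $\omega_1$ and of $\omega_2$. Both of these walks are stopped on first hitting $\{N,F\}$, so each probability sums to at most one.

*We now bound the mass of crossings.* Take the arc from a corner $y$ to an adjacent midpoint $z$. Let $y_1,y_2,y_3$ be its interior corners and $u_1,\dots,u_4$ the reduced conductances of the sides, both in order from $y$. Let $\varphi(x)$ be the probability that the walk from $x$ hits $z$ before $\{y,N,F\}$. This function is affine along the first side, so the crossings from $y$ to $z$ have total mass $u_1\varphi(y_1)$.

Let $\mathcal L^{(y)}$ be $\mathcal L$ with the row and column of $y$ deleted. The half-side from $y_3$ to $z$ has conductance $2u_4$. Harmonicity at $y_1,y_2,y_3$ therefore reads
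$$\mathcal L'\,\bigl(\varphi(y_1),\varphi(y_2),\varphi(y_3)\bigr)^{\mathsf T}=(0,0,2u_4)^{\mathsf T},\qquad \mathcal L'=\mathcal L^{(y)}+\operatorname{diag}(0,0,u_4).$$
The matrix $\mathcal L'$ is tridiagonal with off-diagonal entries $-u_2,-u_3$. Positive definiteness and Fischer's inequality [6, §7.8] give $\det\mathcal L'\ge\det\mathcal L^{(y)}\ge Z/\mathcal L_{yy}$. By Cramer's rule,
$$u_1\varphi(y_1)=\frac{2u_1u_2u_3u_4}{\det\mathcal L'}\le\frac{2\,\mathcal L_{yy}}{Z}\prod_{i,j}u_{ij}.$$

Each corner is an end of two arcs, and each arc can be crossed in two directions. Hence
$$\kappa\le\frac{8\operatorname{tr}\mathcal L}{Z}\prod_{i,j}u_{ij}.$$
Since $\sum U_{ij}\le3M$, we have $\operatorname{tr}\mathcal L\le2M/s+6M/\ell\le3M/s$. Also $\prod u_{ij}\cdot\sum u_{ij}^{-1}=Q/\ell^3$. Lemma 4.1 and (4.4) now give
$$\kappa\sum_{i,j}u_{ij}^{-1}\le\frac{24MQ}{s\ell^3Z}\le\frac{192B}{s\ell^3Z}=\frac{192s}{\ell}\,\rho\le\rho.\qquad∎$$

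### A drift bound for every rule

Return to the process on $G$, and write $R$ for the current effective resistance of $G$. Let $\psi_J$ be the sum of the edge rates along a short path of the copy $J$, averaged over its four short paths:
$$\psi_J=\frac14\sum_{i,j}\bigl(s\,r_{Na_i}+\ell\,r_{a_ib_j}+s\,r_{b_jF}\bigr).$$

**Lemma 4.3.** *For every return rule,* $\displaystyle\psi_J\ge\frac{(1+\varepsilon)R}{1+MR}$.

*Proof.* For an excursion $\omega$ of $J$, let $E_\omega$ be the event that the ant enters $J$ and, from its first entry, follows $\omega$ to $F$. These events are disjoint.

Let $C'\le1/R$ be the effective conductance of $G$ with this copy removed. On each departure from $N$, the ant enters $J$ with probability $M/\pi_N$, and in particular follows $\omega$ with probability $\mu(\omega)/\pi_N$. It reaches $F$ outside $J$, before returning to $N$, with probability $C'/\pi_N$. Otherwise it returns to $N$ without using an edge of $J$. So, given the history,
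$$\mathbb P(E_\omega)=\frac{\mu(\omega)}{M+C'}\ge\theta\,\mu(\omega),\qquad\theta:=\frac R{1+MR}.$$

On $E_\omega$, every simple $N$–$F$ path in the ant's trace ends with the last edge of $\omega$. It therefore lies in $J$, and hence in the trace of $\omega$. In that trace $N$ and $F$ have degree one, so the reinforced path uses the same legs as $\mathrm{LE}(\omega)$. If $\omega$ does not cover the square, its trace is a tree, and the reinforced path must equal $\mathrm{LE}(\omega)$.

By (4.6), every rule therefore satisfies
$$\begin{aligned}s\,r_{Na_i}&\ge\theta\,\mathbf P(\sigma_N\ne\sigma_{a_i}),\\ \ell\,r_{a_ib_j}&\ge\theta\,\bigl(\mathbf P(\sigma_{a_i}\ne\sigma_{b_j})-\kappa/u_{ij}\bigr),\\ s\,r_{b_jF}&\ge\theta\,\mathbf P(\sigma_{b_j}\ne\sigma_F).\end{aligned}$$
The sequence $0,\sigma_{a_i},\sigma_{b_j},1$ changes value three times if $(\sigma_{a_i},\sigma_{b_j})=(1,0)$, and once otherwise. Summing, and then using Lemma 4.2 and (4.5),
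$$\psi_J\ge\theta\Bigl(1+\frac\rho2-\frac\kappa4\sum_{i,j}u_{ij}^{-1}\Bigr)\ge\theta\Bigl(1+\frac\rho4\Bigr)\ge(1+\varepsilon)\theta.\qquad∎$$

### Averaging over the copies

Write $M_J$ for the value of $M$ in the copy $J$. Let $v$ be the voltage on $G$ with $v_N=0$ and $v_F=1$. By Cauchy–Schwarz, $\sum_{xy\in\gamma}(v_x-v_y)^2\ge1/|\gamma|$ for every $N$–$F$ path $\gamma$. So (4.1) gives
$$\frac1R=\sum_{xy\in E}W_{xy}(v_x-v_y)^2\ge\frac{\sum_JM_J}{2s+3\ell}.$$
Using Lemma 4.3 and $1/(1+x)\ge1-x$, at every time $k$ we have
$$\frac1K\sum_J\psi_J(k)\ge(1+\varepsilon)\Bigl(1-\frac{2s+3\ell}K\Bigr)R_k\ge(1+\varepsilon)(1-10^{-9})R_k .$$

Each short path has $h+1$ edges, so (2.1) gives $\sum_{k<n}\psi_J(k)\le(h+1)\log n+O(1)$ for each copy. Hence
$$D_n\le\frac{h+1}{(1+\varepsilon)(1-10^{-9})}\log n+O(1).$$
Since $h>10^9$, Lemma 2.2 yields
$$\log W_\Gamma(n)\le\frac{1+10^{-9}}{(1+9\cdot10^{-9})(1-10^{-9})}\log n+O(1).$$
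The coefficient is less than $1-10^{-9}$. This proves Theorem B with $\delta=10^{-9}$. ∎

## 5. Proof of Theorem C

Suppressing the time $n$, write
$$X=W_{Nc}=W_{cb},\quad Y=W_{ad}=W_{dF},\quad S=W_{Na},\quad U=W_{ab},\quad T=W_{bF}.$$
Then $S+X=T+Y=n+2$. Also $X+Y+U\ge n$, because every $N$–$F$ path uses one of $cb$, $ad$, $ab$.

The only forest with $\sigma_a=1$ and $\sigma_b=0$ consists of the paths $Ncb$ and $adF$. Define
$$\rho_n=R_n\,\mathbf P(\sigma_a=1,\ \sigma_b=0)=\frac{X^2Y^2}{Z_1},\qquad\Theta_n=\sum_{k<n}\rho_k.$$
Enumerating the fifteen spanning trees gives
$$Z_1=4XY\,SUT+2X^2Y\,T(S+U)+2XY^2\,S(T+U)+X^2Y^2(S+U+T).\tag{5.1}$$

By (2.2), the rates are
$$\begin{gathered}2r_{Nc}=Rv_b,\qquad 2r_{dF}=R(1-v_a),\\ r_{Na}=Rv_a,\qquad r_{bF}=R(1-v_b),\qquad r_{ab}=R(v_b-v_a)+2\rho_n .\end{gathered}$$
Thus $2r_{Nc}-r_{Na}-r_{ab}=2r_{dF}-r_{bF}-r_{ab}=-2\rho_n$. By Lemma 2.1, almost surely there are $c_1,c_2\in(0,\infty)$ such that
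$$X\sim c_1\sqrt{SU}\,e^{-\Theta_n},\qquad Y\sim c_2\sqrt{TU}\,e^{-\Theta_n}.\tag{5.2}$$
In particular $X+Y=O(\sqrt{nU})$. Since $X+Y+U\ge n$, it follows that $\liminf U/n>0$.

Suppose that $\Theta_n$ is bounded. At each time, either $X\ge n/2$ or $S\ge n/2$, so (5.2) gives $\liminf X/n>0$. Likewise $\liminf Y/n>0$. Since $Z_1\le15(n+1)^5$, we get $\liminf n\rho_n>0$. This contradicts the boundedness of $\Theta_n$.

Hence $\Theta_n\to\infty$. By (5.2), $X$ and $Y$ are $o(n)$, so $S,U,T\sim n$ and
$$X\sim c_1ne^{-\Theta_n},\qquad Y\sim c_2ne^{-\Theta_n}.$$
The first term of (5.1) now dominates, giving $Z_1\sim4XYn^3$. Therefore
$$\rho_n\sim\frac{XY}{4n^3}\sim\frac{c_1c_2}{4n}e^{-2\Theta_n},\qquad e^{2\Theta_{n+1}}-e^{2\Theta_n}\sim\frac{c_1c_2}{2n}.$$
Summing gives $e^{2\Theta_n}\sim\frac12c_1c_2\log n$. Theorem C follows with $\xi=\sqrt{2c_1/c_2}$. ∎

## 6. Remaining questions

Theorems A–C refute both directions of part (1) of the conjecture, and also part (2). They do not decide whether $W(n)/n$ converges on every graph. The smallest distance at which a geodesic can be abandoned is three for the loop-erased rule. We do not determine the smallest distance at which the uniform-geodesic rule can abandon a unique geodesic.
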